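\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\lie}{\mathfrak}
\newcommand{\g}{\lie{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\red}{/\!/}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Generalized complex Hamiltonian actions of compact groups]
{Generalized complex Hamiltonian actions of compact groups:
Sharp constraints and examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

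\begin{abstract}
Let a compact connected Lie group $G$ act effectively on a compact, connected,
topologically twisted generalized complex manifold $M$ of dimension $2n$.
Assume only that the generating vector fields are Hamiltonian for the
underlying Poisson structure. We prove that after a $B$-transform the action is
Hamiltonian in the sense of Lin and Tolman, and that the twisting survives
reduction at every value of the moment map, regular or singular. We deduce
sharp bounds on the rank of $G$, its dimension and its orbits. In particular
$\rank G\le n-2$ and $\dim G\le n(n-2)$, and $\rank G\le n-3$ if $b_1(M)=0$.
\end{abstract}

\maketitle

\section{Introduction}

The generalized complex structures of Hitchin \cite{H} and Gualtieri \cite{Gua}
include complex and symplectic structures as extreme cases. Such a structure on
a manifold $M$ is integrable with respect to a closed $3$-form $H$, and $M$ is
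called \emph{topologically twisted} if $[H]\neq0$ in $H^3(M;\R)$. It also
induces a real Poisson structure $\pi$ on $M$.

Hamiltonian actions in this setting were defined by Lin and Tolman \cite{LT}.
Baird and Lin \cite{BLa} proved that a torus with an effective Hamiltonian
action on a compact, connected, topologically twisted $2n$-manifold has rank at
most $n-2$. They also proved that the twisting survives reduction at regular
values, for circle actions and for quasi-free torus actions, and they expected
the quasi-free hypothesis to be unnecessary. We know of no later improvement of
either result. In this paper we weaken the hypotheses of both and strengthen
the conclusions.

Call a smooth action of $G$ \emph{Poisson-Hamiltonian} if each generating
vector field is Hamiltonian for $\pi$. Such an action is not required to
preserve the generalized complex structure, and $H$ is not required to have an
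equivariant extension. Define the \emph{length} of a topological twisting to be
the largest $\ell\ge0$ such that
\[
[H]\,a_1\cdots a_\ell\neq0\qquad\text{for some }a_1,\dots,a_\ell\in H^1(M;\R).
\]
Our first result is the following.

\begin{theorem}\label{th1}
Let $M$ be a compact, connected, topologically twisted generalized complex
manifold of dimension $2n$, with twisting of length $\ell$. Put
\[
m=\begin{cases} n-\tfrac12(\ell+3)&\text{if $\ell$ is odd},\\[2pt]
n-\tfrac12(\ell+6)&\text{if $\ell$ is even}.\end{cases}
\]
If a compact connected Lie group $G$ has an effective Poisson-Hamiltonian
action on $M$, then
\begin{itemize}
\item[(a)] $\rank G\le m$;
\item[(b)] $\dim G/K+\rank G-\rank K\le 2m$ for every isotropy group $K$;
\item[(c)] $\dim G\le m(m+2)$. If equality holds, then $G\cong PU(m+1)$ and $M$
is equivariantly diffeomorphic to $\CP^m\times F$, with $G$ acting trivially
on $F$.
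\end{itemize}
The three bounds are attained for every $\ell\ge0$ and $m\ge0$.
\end{theorem}

We always have $m\le n-2$, with equality only for $\ell=1$. So (a) contains the
bound of \cite{BLa} and is strictly stronger for every other length. For
instance, $b_1(M)=0$ forces $\rank G\le n-3$.

The weak hypothesis on the action is made possible by our second result, which
does not require $[H]\ne 0$.

\begin{theorem}\label{th2}
A Poisson-Hamiltonian action of a compact connected Lie group on a compact
connected generalized complex manifold is Hamiltonian in the sense of Lin and
Tolman for some $B$-transform of the structure. Up to an additive constant, the
generalized moment map is unique and independent of the choice of $B$.
\end{theorem}

A Hamiltonian action comes with a moment map $\mu:M\to\g^*$ and an
equivariantly closed extension $H+\alpha$ of $H$. For $\theta\in\g^*$ with
coadjoint orbit $\cO_\theta$, write $M\red_\theta G=\mu^{-1}(\cO_\theta)/G$.
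Our third result removes all restrictions on the group, the stabilizers and the
value $\theta$ from the survival theorem of \cite{BLa}.

\begin{theorem}\label{th3}
Let a compact connected Lie group $G$ have a Hamiltonian action on a compact,
connected, topologically twisted generalized complex manifold $M$. Then
$[H+\alpha]$ is the pullback of a class $\tau\in H^3(M/G;\R)$, and for every
$\theta\in\mu(M)$ the restrictions of $[H+\alpha]$ to
$H^3_G(\mu^{-1}(\cO_\theta);\R)$ and of $\tau$ to $H^3(M\red_\theta G;\R)$ are
nonzero. In particular, every nonempty generalized complex quotient manifold or
orbifold of $M$ is topologically twisted.
\end{theorem}

The case of a torus and a regular value confirms the expectation stated after
\cite[Corollary 1.4]{BLa}.

The obstruction in Theorem \ref{th2} is a $2$-form that appears in Hu's work on
Hamiltonian symmetries \cite{Hu}. We cancel it by a Casimir function. This
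function is constructed near certain fixed components, spread over a dense open
set by a flow tangent to the symplectic leaves, and extended to $M$ by elliptic
regularity. The flow is built from the pair of almost complex structures of
\cite{Gua}. Nitta \cite{Ni} used the same pair, with a maximum principle, to
show that the components of a generalized moment map are Morse--Bott.

For Theorem \ref{th3} we start from the observation of Baird and Lin that
$H+\alpha$ restricts to an ordinary form on fixed point sets. They combined it
with the Tolman--Weitsman description \cite{TW} of the kernel of the Kirwan map
for a circle. We combine it with Kirwan's Morse theory of $|\mu|^2$ \cite{Ki}
and the Euler class argument of Atiyah and Bott \cite{AB}, after checking that
Nitta's theorem can replace the symplectic form in Kirwan's construction.

Sections \ref{s2} and \ref{s3} contain background. Theorems \ref{th2} and
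\ref{th3} are proved in \S\ref{s4} and \S\ref{s5}. The bounds of Theorem
\ref{th1} are proved in \S\ref{s6}, and their sharpness in \S\ref{s7}.

\section{Review of generalized complex geometry}\label{s2}

Give $TM\oplus T^*M$ the pairing
$\langle X+a,Y+b\rangle=\frac12(a(Y)+b(X))$ and the $H$-twisted bracket in its
Dorfman form
\[
[X+a,Y+b]=[X,Y]+\cL_Xb-\iota_Yda+\iota_Y\iota_XH .
\]
An \textbf{$H$-twisted generalized complex structure} is an orthogonal bundle
map $\J$ with $\J^2=-1$ and
\begin{equation}\label{nij}
[\J u,\J v]-\J[\J u,v]-\J[u,\J v]-[u,v]=0 .
\end{equation}
For a $2$-form $B$ let $B^\flat(X+a)=\iota_XB$ and $e^B=1+B^\flat$. The
\textbf{$B$-transform} $e^B\J e^{-B}$ is an $(H-dB)$-twisted generalized
complex structure.

For a covector $a$, let $\pi^\sharp a$ be the vector part of $-\J a$. This
defines a Poisson structure $\pi$, which is unchanged by $B$-transforms (see
\cite[\S3.1]{Hu}). For a function $f$ we write
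\[
-\J df=X_f+a_f,\qquad \Theta(f)=da_f-\iota_{X_f}H .
\]
So $X_f=\pi^\sharp df$ is the Hamiltonian vector field of $f$, and $f$ is a
\textbf{Casimir} if $X_f=0$. Call a form \textbf{$\pi$-basic} if it is closed
and its contraction with every vector in $\im\pi^\sharp$ is zero. The following
identities are essentially contained in \cite{Hu}.

\begin{lemma}\label{theta}
Let $f$ and $k$ be smooth functions.
\begin{itemize}
\item[(a)] $\cL_{X_f}\J=[\Theta(f)^\flat,\J]$.
\item[(b)] $\Theta(X_fk)=\cL_{X_f}\Theta(k)-\cL_{X_k}\Theta(f)$.
\item[(c)] A $B$-transform replaces $\Theta(f)$ by $\Theta(f)+\cL_{X_f}B$.
\item[(d)] If $\cL_{X_f}\J=0$ and $\cL_{X_f}H=0$, then $\Theta(f)$ is
$\pi$-basic. This applies in particular to Casimirs.
\end{itemize}
\end{lemma}

\begin{proof}
The operator $D_f=[-\J df,\,\cdot\,]$ equals $\cL_{X_f}-\Theta(f)^\flat$. Since
$[df,\,\cdot\,]=0$, putting $u=df$ in \eqref{nij} shows that $D_f$ commutes
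with $\J$. This is (a). It follows that $D_f(-\J dk)=-\J d(X_fk)$. The Leibniz
identity for the bracket then gives $[D_f,D_k]=D_{X_fk}$, which yields (b). A
$B$-transform replaces $a_f$ by $a_f+\iota_{X_f}B$ and $H$ by $H-dB$, which
gives (c). In (d) we have $d\Theta(f)=-\cL_{X_f}H=0$, and by (a) every covector
$a$ satisfies $\Theta(f)^\flat\J a=\J\Theta(f)^\flat a=0$.
\end{proof}

\begin{lemma}[\cite{Gua}, \cite{Ni}]\label{biherm}
Suppose that a compact group preserves $\J$. Then there are an invariant
Riemannian metric $g$ and invariant orthogonal almost complex structures
$I_\pm$ such that
\[
\pi^\sharp=\tfrac12(I_++I_-)g^{-1},\qquad
a_h=-dh\circ I_+\ \text{ for every local Casimir }h .
\]
\end{lemma}

\begin{proof}
Choose an invariant positive definite inner product on $TM\oplus T^*M$ for
which $\J$ is orthogonal. Diagonalizing the pairing with respect to it gives an
invariant $\J$-stable orthogonal splitting $C_+\oplus C_-$ into a positive and
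a negative definite subbundle. Then $C_\pm$ consists of the elements
$v^\pm=v+\iota_vb\pm g(v)$, for a $2$-form $b$ and a metric $g$. Define $I_\pm$
by $\J v^\pm=\mp(I_\pm v)^\pm$. Since $g(v)=\frac12(v^+-v^-)$, we get
\[
-\J g(v)=\tfrac12\big((I_+v)^++(I_-v)^-\big).
\]
The vector part is $\frac12(I_++I_-)v$. If it vanishes, the right side equals
$g(I_+v)=-g(v)\circ I_+$.
\end{proof}

A submanifold $F$ is a \textbf{Poisson transversal} if
$TM|_F=TF\oplus\pi^\sharp(N^*F)$, where $N^*F$ is the conormal bundle. We need
one consequence of the normal form theorem of Frejlich and M\u{a}rcu\c{t}.

\begin{proposition}[{\cite[Theorem 1]{FM}}]\label{fm}
A Poisson transversal $F$ has a tubular neighborhood $p:U_0\to F$ on which
$\im\pi^\sharp=(dp)^{-1}(TF\cap\im\pi^\sharp)$.
\end{proposition}

\subsection{Equivariant cohomology and quotients}
From now on $G$ is a compact connected Lie group and $M$ is compact and
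connected. We identify $\g^*$ with $\g$ by an invariant inner product. For
$\xi\in\g$, the zero set of the generating vector field $\xi_M$ is written
$M^\xi$. Cohomology is \v{C}ech cohomology with real coefficients. On manifolds,
$H_G$ is computed by the Cartan complex with differential
$d_G=d-\iota_{\xi_M}$ \cite{GS}. On a compact invariant subset it is the direct
limit over invariant neighborhoods.

\begin{definition}[\cite{LT}]\label{ham}
An action preserving $\J$ and $H$ is \textbf{Hamiltonian} if there is an
equivariant map $\mu:M\to\g^*$, the \textbf{generalized moment map}, such that
$-\J d\mu^\xi=\xi_M+\alpha^\xi$ for all $\xi\in\g$, where $\alpha$ is a
$\g^*$-valued $1$-form and $d_G(H+\alpha)=0$.
\end{definition}

If $G$ acts freely on $\mu^{-1}(\cO_\theta)$, then $M\red_\theta G$ is a
generalized complex manifold. Its twisting class is the restriction of
$[H+\alpha]$ to $H_G(\mu^{-1}(\cO_\theta))\cong H(M\red_\theta G)$ \cite{LT}.
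For locally free actions the same holds with orbifolds \cite[\S3.1]{Ni}.

\section{Review of nondegenerate moment maps and Kirwan's techniques}\label{s3}

Following \cite{GGK}, call an equivariant map $\mu:M\to\g^*$
\textbf{nondegenerate} if each $\mu^\xi$ is a Morse--Bott function with
critical set $M^\xi$.

\begin{proposition}[{Nitta \cite{Ni}; see \cite[Proposition 1.1]{BLb}}]
\label{nitta}
A generalized moment map on a compact manifold is nondegenerate.
\end{proposition}

The references state this for tori. For general $G$, apply it to the closure of
$\exp\R\xi$.

Extending a term of \cite{BLb}, call an equivariantly closed form
$\eta=\eta_0+\eta_1$ \textbf{compatible} if $\eta_0$ is an ordinary form,
$\eta_1$ is linear in $\xi$, and $\eta_1^\xi$ vanishes at every point of
$M^\xi$ for all $\xi$. By Proposition \ref{nitta}, $d\mu^\xi$ vanishes along
$M^\xi$. Hence so does $\alpha^\xi$, and $H+\alpha$ is compatible.

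We use Kirwan's theory of minimally degenerate functions \cite[\S10]{Ki} in the
following form. We recall a proof, based on the normal form discussed by Holm
and Karshon \cite{HK}. Ranks and codimensions are only required to be locally
constant.

\begin{lemma}\label{morse}
Let $f$ be an invariant smooth function on $M$, let $M_t=\{f\le t\}$, and let
$C$ be the set of critical points at an isolated critical value $b$. Let
$\Sigma\supset C$ be an invariant submanifold such that
\begin{itemize}
\item[(i)] $f\ge b$ on $\Sigma$, with equality exactly on $C$;
\item[(ii)] for $x\in C$, $\Hess_xf$ is negative definite on some complement of
$T_x\Sigma$;
\item[(iii)] the normal bundle $\nu$ of $\Sigma$, of rank $d$, is oriented
over $C$.
\end{itemize}
Then for small $\epsilon>0$ there is a long exact sequence
\[
\cdots\to H_G^{k-d}(C)\xrightarrow{\ j\ }H_G^k(M_{b+\epsilon})\to
H_G^k(M_{b-\epsilon})\to\cdots
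\]
with $j(a)|_C=a\,e$, where $e$ is the equivariant Euler class of $\nu|_C$.
\end{lemma}

\begin{proof}
By (i) and (ii), the Hessian has exactly $d$ negative eigenvalues along $C$. For
an invariant metric, the corresponding eigenspaces extend to an invariant
complement of $T\Sigma$ near $C$. Use this complement to form a tubular
neighborhood, and apply the equivariant Morse lemma with parameters to its
fibers. We obtain coordinates $\sigma\in\Sigma$, $v\in\nu_\sigma$ near $C$ in
which
\[
f=b+q(\sigma)-|v|^2 .
\]
Here $b+q(\sigma)$ is the maximum of $f$ on the fiber. So (i) shows that
$q\ge0$ and $q^{-1}(0)=C$.

For small $r>0$ let $R=\{q(\sigma)\le|v|^2\le r^2\}$, a compact neighborhood of
$C$ in $M_b$, and let $R'=R\cap\{|v|=r\}$. The gradient flow, continuity of
\v{C}ech cohomology, excision and radial retraction give
\[
H_G(M_{b+\epsilon},M_{b-\epsilon})\cong H_G(M_b,M_{b-\epsilon})\cong
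H_G(M_b,M_b\setminus C)\cong H_G(R,R').
\]
Over $\sigma\notin C$, the fiber of $R\setminus R'$ is empty or is the product
of a sphere and a half-open interval, so it has no compactly supported
cohomology. Thus $H_G(R,R')$ restricts isomorphically to the cohomology of the
disc bundle of $\nu|_C$ relative to its boundary. Now use the Thom isomorphism
and the exact sequence of the pair.
\end{proof}

\section{From Poisson moment maps to generalized moment maps}\label{s4}

The main step towards Theorem \ref{th2} is the case of a circle.

\begin{proposition}\label{circle}
Suppose that the flow $\phi_t$ of $X=X_f$ satisfies $\phi_1=\mathrm{id}$. Then
there is a Casimir $h\in C^\infty(M)$ such that
$\int_0^1\phi_t^*\Theta(f-h)\,dt=0$.
\end{proposition}

\begin{proof}
\emph{Step 1: making the structure invariant.}
By Lemma \ref{theta}(c), the assertion is unaffected by $B$-transforms. The
transform by $B=-\int_0^1t\,\phi_t^*\Theta(f)\,dt$ replaces $\Theta(f)$ by its
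average. So we may assume that $\Theta=\Theta(f)$ is invariant under the
circle.

Then $\cL_XH=-d\Theta$ is invariant and has average zero, so it vanishes. Since
$(\Theta^\flat)^2=0$ and $\cL_X\Theta=0$, Lemma \ref{theta}(a) gives
$\cL_X^3\J=0$. Thus $\phi_t^*\J$ is polynomial in $t$. It is also periodic, so
it is constant. By Lemma \ref{theta}(d), $\Theta$ is $\pi$-basic. We will find
a Casimir $h$ with $\Theta(h)=\Theta$.

\smallskip
\emph{Step 2: a flow along the leaves.}
Take circle-invariant $g,I_\pm$ as in Lemma \ref{biherm}, and put
$Y_\pm=-I_\pm X$. The vectors $I_+\nabla f$ and $I_-\nabla f$ have the same
length, and their mean is $X$. Hence
\begin{equation}\label{lyap}
Y_\pm f=g(I_\pm\nabla f,X)=|X|^2 .
\end{equation}
The identity $I_+(I_++I_-)=(I_++I_-)I_-$ shows that
$Y_+=-\pi^\sharp g(I_-\nabla f)$. So the flow $\psi_t$ of $Y_+$ preserves each
symplectic leaf, and it leaves every $\pi$-basic form invariant.

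Let $F$ be a component of the fixed point set, with normal bundle
$N=TF^\perp$. The linearization $A$ of $X$ along $F$ is skew, commutes with
$I_\pm$, and has kernel $TF$. So the linearization of $Y_\pm$ is zero on $TF$,
and on $N$ it is the symmetric invertible operator $\Lambda_\pm=-I_\pm A$. The
signature of $\Lambda_\pm$ is constant along $F$. Its eigenspaces are
$I_\pm$-stable, hence of even dimension. Call $F$ \emph{attracting} if
$\Lambda_+$ is negative definite.

By \eqref{lyap}, the $\omega$-limit set of a trajectory of $Y_+$ is a connected
set of fixed points, so it lies in one component. Let $U$ be the open set of
points whose trajectories approach an attracting component, and let
$Z=M\setminus U$. Every $F$ is a compact normally hyperbolic manifold of zeros
of $Y_+$. By the stable manifold theorem \cite[Theorem 4.1]{HPS}, the points
whose forward trajectories stay close to $F$ lie in a $C^1$ submanifold whose
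codimension is the number of positive eigenvalues of $\Lambda_+$. Applying
$\psi_{-1},\psi_{-2},\dots$ to these submanifolds, we see that the compact set
$Z$ is covered by countably many $C^1$ submanifolds of codimension at least
two.

\smallskip
\emph{Step 3: attracting components are Poisson transversals.}
The function $f$ need not be constant on an attracting component $F$. Choose a
maximum point $z$ of $f|_F$. The covector $df_z$ is invariant and vanishes on
$T_zF$, so it is zero. Let $Q$ be the symmetric operator on $N_z$ that
represents the restriction of $\Hess_zf$. The quadratic terms of \eqref{lyap}
at $z$ give
\[
g(Qv,\Lambda_\pm v)=|Av|^2>0\qquad(0\ne v\in N_z).
\]
Taking $v$ to be an eigenvector of $Q$ and using $\Lambda_+<0$, we find $Q<0$.
Taking $v$ to be an eigenvector of $\Lambda_-$, we then find $\Lambda_-<0$ at
$z$, and hence along all of $F$.

Both $\Lambda_+$ and $\Lambda_-$ are now negative definite square roots of
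$-A^2|_N$, so they are equal. Therefore $I_+=I_-$ on $N$, and
$\pi^\sharp(N^*F)=N$ by Lemma \ref{biherm}.

\smallskip
\emph{Step 4: the Casimir on $U$.}
Let $F$ be attracting. Take $p:U_0\to F$ as in Proposition \ref{fm}, with discs
as fibers, and put $h_0=f\circ p$. Along $F$ we have $X=0$, so $df$ annihilates
$\im\pi^\sharp$ there. Hence $h_0$ is a Casimir on $U_0$.

At points of $F$, the covectors $dh_0$ and $df$ agree on
$TF+\im\pi^\sharp=TM$. So $a_{h_0}=a_f$ along $F$, and $\Theta-\Theta(h_0)$
pulls back to zero on $F$. This form is $\pi$-basic and
$\ker dp\subset\im\pi^\sharp$, so it is the pullback under $p$ of a form on
$F$. It therefore vanishes on $U_0$.

Choose a forward invariant neighborhood $U_1\subset U_0$ of $F$. For $x$ in the
basin of $F$, set $h(x)=h_0(\psi_tx)$ for any $t$ with $\psi_tx\in U_1$. Since
$Y_+h_0=0$, this is well defined and smooth. It is a Casimir because $\psi_t$
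preserves the leaves. The form $\Theta-\Theta(h)$ is $\pi$-basic, hence
$\psi_t$-invariant, and it vanishes on $U_1$. So it vanishes on the whole
basin. Doing this for each attracting component, we obtain a Casimir $h$ on $U$
with
\[
\Theta(h)=\Theta,\qquad |h|\le\max|f| .
\]

\smallskip
\emph{Step 5: extension across $Z$.}
Let $\omega_+=g(I_+\cdot,\cdot)$ and $Pu=g(d(-du\circ I_+),\omega_+)$. Then
$P=\Delta+W$, where $\Delta=\operatorname{div}\nabla$ and $W$ is a smooth
vector field. By Lemma \ref{biherm}, $h$ satisfies $Ph=w$ on $U$, where
$w=g(\Theta,\omega_+)$ is smooth on all of $M$.

Cover $Z$ by countably many compact pieces $Z_i$ of the submanifolds of Step 2,
each contained in a $C^1$ submanifold chart, and let $\delta>0$. A logarithmic
cutoff in two normal coordinates gives a Lipschitz function $u_i\ge0$ that
equals $1$ near $Z_i$ and has $W^{1,2}$ norm less than $2^{-i}\delta$. Since
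$Z$ is compact, a finite sum of the $u_i$ is at least $1$ near $Z$. Put
$\chi_\delta=1-\min(1,\sum u_i)$ for this finite sum. Then $\chi_\delta$ has
compact support in $U$, takes values in $[0,1]$, and tends to $1$ in $W^{1,2}$
as $\delta\to0$.

Multiply $Ph=w$ by $\chi_\delta^2h$ and integrate by parts. As $h$ is bounded,
the Cauchy--Schwarz inequality gives
\[
\int\chi_\delta^2|\nabla h|^2\le c\Big(1+\int|\nabla\chi_\delta|^2\Big)
\]
with $c$ independent of $\delta$. Thus $\nabla h\in L^2(U)$, and
$\chi_\delta h\to h$ in $W^{1,2}(M)$. Testing the equation against
$\chi_\delta\varphi$ for $\varphi\in C^\infty(M)$ and letting $\delta\to0$
shows that $Ph=w$ holds weakly on $M$. By elliptic regularity, $h$ extends
smoothly to $M$. Since $U$ is dense, $X_h=0$ and $\Theta(h)=\Theta$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Choose a linear map $\xi\mapsto\mu^\xi$ with $X_{\mu^\xi}=\xi_M$. The connected
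group $G$ preserves $\pi$, so by averaging we may take $\mu$ to be equivariant.
Let $\zeta_1,\dots,\zeta_k$ be a basis of the center of $\g$ with
$\exp\zeta_i=1$. Subtract from each $\mu^{\zeta_i}$ the Casimir given by
Proposition \ref{circle}, and leave $\mu$ unchanged on $[\g,\g]$. Casimirs are
$G$-invariant, so $\mu$ is still equivariant.

Put $c(\xi)=\Theta(\mu^\xi)$. Let $G$ act on $2$-forms by pushforward, so that
$\xi$ acts as $-\cL_{\xi_M}$. Equivariance gives
$\xi_M\mu^\zeta=-\mu^{[\xi,\zeta]}$, and Lemma \ref{theta}(b) becomes
\[
c([\xi,\zeta])=\xi\cdot c(\zeta)-\zeta\cdot c(\xi).
\]
Define an $\Omega^2(M)$-valued $1$-form $\vartheta$ on $G$ by letting its value
at $\gamma\in G$ on the left invariant field $\xi$ be $\gamma\cdot c(\xi)$. The
last identity says that $\vartheta$ is closed. Its periods over the loops
$\exp t\zeta_i$ vanish by our choice of Casimirs, and these loops span
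$H_1(G;\R)$. So $\vartheta$ has a unique primitive $b:G\to\Omega^2(M)$ of mean
zero. Uniqueness gives $b(\gamma'\gamma)=\gamma'\cdot b(\gamma)$. Hence
$B=b(1)$ satisfies $c(\xi)=-\cL_{\xi_M}B$.

After the transform by $B$ we have $\Theta(\mu^\xi)=0$ for all $\xi$. Then $\J$
is invariant by Lemma \ref{theta}(a), so $\alpha^\xi=a_{\mu^\xi}$ is
equivariant. Moreover $d\alpha^\xi=\iota_{\xi_M}H$, which also shows that $H$
is invariant. Finally
$\alpha^\xi(\xi_M)=\langle\J d\mu^\xi,\J d\mu^\xi\rangle=0$. Thus
$d_G(H+\alpha)=0$.

For uniqueness, let $\mu$ and $\mu'$ be generalized moment maps for the
transforms by $B$ and $B'$. Then $h=\mu^\xi-\mu'^\xi$ is a Casimir, and
$\Theta(h)=\cL_{\xi_M}(B'-B)$. The left side is $\pi$-basic, hence
$G$-invariant, and the right side has average zero. So $\Theta(h)=0$. With $P$
as in Step 5 we get $Ph=0$, and $h$ is constant by the strong maximum
principle.
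\end{proof}

\section{Topological twist of arbitrary quotients}\label{s5}

We first show that Kirwan's construction in \cite[\S4]{Ki} needs only
nondegeneracy. Fix a maximal torus $T$ and a closed Weyl chamber
$\lie t_+\subset\lie t$. For a nondegenerate $\mu$ and $\beta\in\lie t_+$, put
\[
E_\beta=M^\beta\cap\mu^{-1}(\beta),\qquad
C_\beta=G\cdot E_\beta\cong G\times_{G_\beta}E_\beta .
\]
The stabilizer $G_\beta$ is connected. The closure $S_\beta$ of $\exp\R\beta$
is a central torus in $G_\beta$, and it acts trivially on $M^\beta$.

\begin{lemma}\label{mindeg}
If $\mu$ is nondegenerate, then the critical set of $f=|\mu|^2$ is the disjoint
union of finitely many $C_\beta$. Every critical value satisfies the hypotheses
of Lemma \ref{morse}, and for $x\in E_\beta$ the torus $S_\beta$ fixes no
nonzero vector in $\nu_x$.
\end{lemma}

\begin{proof}
If $\mu(x)=\beta$, then $df_x=2\,d\mu^\beta_x$. So the critical set is the
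union of the $C_\beta$. Let $x\in E_\beta$, and let $\lie h$ be the Lie algebra
of its stabilizer in $T$. The projection of $\mu$ to $\lie h$ is constant on
each component of the common zero set $M^{\lie h}$, and it equals $\beta$ at
$x$. There are finitely many such $\lie h$ and finitely many such components.
So only finitely many $C_\beta$ are nonempty, and we may treat them one at a
time.

Fix $\beta$, and write $L=G_\beta$ and $S=S_\beta$. Let $Z_\beta$ be the union
of the components of $M^\beta$ on which $\mu^\beta=|\beta|^2$. Split its normal
bundle $L$-invariantly as $N^+\oplus N^-$ according to the sign of
$\Hess\mu^\beta$. Let $Y$ be the image under the exponential map of a small
open disc bundle in $N^+$. On $Y$ we have $\mu^\beta\ge|\beta|^2$, with
equality only on $Z_\beta$. The identity
\begin{equation}\label{square}
f=|\beta|^2+2(\mu^\beta-|\beta|^2)+|\mu-\beta|^2
\end{equation}
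shows that $f\ge|\beta|^2$ on $Y$, with equality exactly on $E_\beta$.

Let $x\in E_\beta$ and $0\ne\xi\in\lie l^\perp$. By equivariance,
\[
\Hess_x\mu^\beta(\xi_M,\xi_M)
=\frac{d^2}{dt^2}\Big|_{t=0}\langle\mathrm{Ad}_{\exp t\xi}\beta,\beta\rangle
=-|[\xi,\beta]|^2<0 .
\]
This Hessian is nonnegative on $T_xY$, so $\xi_M(x)\notin T_xY$. Hence
$G\times_LY\to M$ is an immersion along the compact set $G\times_LE_\beta$, on
which it is injective. It therefore embeds an invariant neighborhood of that
set. The image $\Sigma$ satisfies (i), and at $x$ we have
$\codim\Sigma=\dim N^-_x-\dim\lie l^\perp$.

The map $d\mu_x$ is $S$-equivariant, $N_x^-$ has no nonzero $S$-fixed vector,
and $\g^S=\lie l$. So $d\mu_x(N_x^-)\subset\lie l^\perp$, and
$N_x^-\cap\ker d\mu_x$ has dimension at least $\codim\Sigma$. By
\eqref{square}, $\Hess_xf=2\Hess_x\mu^\beta+2|d\mu_x|^2$ is negative definite
on this subspace. It is nonnegative on $T_x\Sigma$ by (i). So the subspace is a
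complement of $T_x\Sigma$, which proves (ii).

Finally, $\nu_x$ is a quotient of $N_x^-$, so it has no nonzero $S$-fixed
vector. Thus $\beta$ acts on $\nu|_{E_\beta}$ by invertible skew operators.
Their polar parts form an $L$-invariant complex structure, which gives (iii).
\end{proof}

\begin{proposition}\label{survive}
Let $\mu$ be nondegenerate, and let $\cO$ be a coadjoint orbit in $\mu(M)$.
Embed $\mu^{-1}(\cO)$ in $M\times\cO$ by $x\mapsto(x,\mu(x))$.
\begin{itemize}
\item[(a)] The set $\mu^{-1}(\cO)$ is connected, and
$H_G(M\times\cO)\to H_G(\mu^{-1}(\cO))$ is surjective.
\item[(b)] If $\eta=\eta_0+\eta_1$ is compatible and $\eta_0$ is not exact,
then $[\eta]$ restricts to a nonzero class in $H_G(\mu^{-1}(\cO))$.
\end{itemize}
\end{proposition}

For generalized moment maps, connectedness is due to Nitta \cite{Ni}. For
surjectivity in the case of tori, see \cite{GGK} and \cite{BLb}.

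\begin{proof}
The map $(x,\zeta)\mapsto\mu(x)-\zeta$ on $M\times\cO$ is nondegenerate, and
its zero set is $\mu^{-1}(\cO)$. The pullback of $\eta$ is compatible, and the
pullback of $\eta_0$ is not exact. So we may assume that $\cO=\{0\}$. We use
Lemmas \ref{morse} and \ref{mindeg} for $f=|\mu|^2$.

Fix $\beta$, and write $L=G_\beta$ and $S=S_\beta$. Split
$\lie l=\lie s\oplus\lie s^\perp$. As $S$ is central and acts trivially on
$M^\beta$, the Cartan complex of an $L$-invariant open subset of $M^\beta$ is
the tensor product of $\Sym(\lie s^*)$, with zero differential, and the Cartan
complex for $L/S$. Passing to the limit, we get
\[
H_G(C_\beta)=H_L(E_\beta)=\Sym(\lie s^*)\otimes H_{L/S}(E_\beta).
\]
Let $\deg_S$ denote polynomial degree in the first factor. Divide $E_\beta$
into finitely many invariant open and closed pieces on which the weights of $S$
on $\nu$ are constant. On each piece, the Euler class $e$ is the product of the
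$d/2$ weights plus terms of lower degree in $\lie s^*$. The weights are nonzero
by Lemma \ref{mindeg}. Hence every nonzero class $a$ on the piece satisfies
\begin{equation}\label{deg}
ae\ne0\qquad\text{and}\qquad\deg_S(ae)\ge d/2 .
\end{equation}

The first half of \eqref{deg} shows that $j$ is injective. So the sequences of
Lemma \ref{morse} are short exact, and $H_G(M)$ maps onto
$H_G(M_\epsilon)\cong H_G(\mu^{-1}(0))$. In degree zero these sequences show
that $\dim H^0(M)=1$ is the sum of the dimensions of $H_G^0$ of the critical
pieces with $d=0$. Now $\mu^{-1}(0)$ is nonempty and has $d=0$. It is therefore
connected, which proves (a). It also follows that $d>0$ at every other critical
point.

Suppose that $[\eta]$ vanishes on $\mu^{-1}(0)$, and hence on $M_\epsilon$. Let
$b>0$ be a critical value such that $[\eta]$ vanishes on $M_{b-\epsilon}$. Then
$[\eta]=j(a)$ on $M_{b+\epsilon}$ for some $a$, so $[\eta]$ restricts to $ae$
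on each critical piece at level $b$. For $\xi\in\lie s$ we have
$M^\beta\subset M^\xi$, so $\eta_1^\xi$ vanishes on $M^\beta$. The restriction
of $[\eta]$ therefore lies in $1\otimes H_{L/S}(E_\beta)$. Since $d>0$,
\eqref{deg} forces $a=0$ on each piece. Thus $[\eta]$ vanishes on
$M_{b+\epsilon}$.

By induction over the critical values, $[\eta]=0$ in $H_G(M)$. Then $\eta_0$ is
exact, contrary to the hypothesis of (b).
\end{proof}

To speak of the twisting of a singular quotient, we descend $[H+\alpha]$ to the
orbit space.

\begin{lemma}\label{descend}
The class of a compatible equivariant $3$-form is the pullback of a class in
$H^3(M/G)$.
\end{lemma}

\begin{proof}
Let $\mathcal C^k$ be the sheaf on $M/G$ of Cartan forms of degree $k$. Let
$\mathcal C^2_0\subset\mathcal C^2$ consist of the forms $B+\varphi$ such that
$\varphi^\xi=0$ on $M^\xi$ for all $\xi$. Let $\mathcal Z\subset\mathcal C^3$
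consist of the closed forms $\eta_0+\eta_1$ such that $\eta_1^\xi$ pulls back
to zero on $M^\xi$ for all $\xi$. We claim that the complex
\[
0\to\R\to\mathcal C^0\xrightarrow{d_G}\mathcal C^1\xrightarrow{d_G}
\mathcal C^2_0\xrightarrow{d_G}\mathcal Z\to0
\]
is exact.

Work on a tube $G\times_KD$, where $D$ is a ball in the slice at a point $x$
with stabilizer $K$. Restriction to $x$ and to $\lie k$ identifies its
equivariant cohomology with $\Sym(\lie k^*)^K$. This vanishes in odd degrees,
and closed sections of $\mathcal C_0^2$ restrict to zero. So only surjectivity
onto $\mathcal Z$ remains to be checked.

A section of $\mathcal Z$ has the form $d_G(B+\varphi)$. After subtracting a
closed form from $B+\varphi$, we may assume that $\varphi^\xi(x)=0$ for
$\xi\in\lie k$. If $y\in D\cap M^\xi$, then $\xi\in\lie k$ and the segment from
$x$ to $y$ lies in $M^\xi$. The form
$d\varphi^\xi=\eta_1^\xi+\iota_{\xi_M}B$ pulls back to zero on this segment, so
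$\varphi^\xi(y)=0$. By equivariance, $B+\varphi$ is a section of
$\mathcal C_0^2$. This proves the claim.

The sheaves $\mathcal C^0,\mathcal C^1,\mathcal C^2_0$ are fine, so
$H^3(M/G)=\Gamma(\mathcal Z)/d_G\Gamma(\mathcal C_0^2)$. The inclusion of this
resolution in the Cartan complex induces the pullback $H^3(M/G)\to H_G^3(M)$,
and a compatible $3$-form is a section of $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
By \S\ref{s3}, $\mu$ is nondegenerate and $H+\alpha$ is compatible. Lemma
\ref{descend} provides $\tau$. The restriction of $\tau$ to $M\red_\theta G$
pulls back to the restriction of $[H+\alpha]$ to $\mu^{-1}(\cO_\theta)$, and
the latter is nonzero by Proposition \ref{survive}(b).
\end{proof}

\section{Constraints on the size of the group}\label{s6}

Assume the hypotheses of Theorem \ref{th1}. A $B$-transform does not change
$[H]$, so by Theorem \ref{th2} we may take the action to be Hamiltonian. Choose
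$G$-invariant $g$ and $I_+$ as in Lemma \ref{biherm}. Let $\xi\in\lie t$
generate a dense subgroup of $T$, let $x$ be a maximum point of $\mu^\xi$, and
put
\[
\lambda=\mu(x),\qquad L=G_\lambda,\qquad F=\mu^{-1}(\lambda).
\]
For circle actions, Baird and Lin showed that $H$ is not exact on $F$
\cite[Corollary 5.3]{BLa}. We need a more precise statement.

\begin{lemma}\label{vertex}
The set $F$ is a component of $M^T$, the group $L$ contains $T$ and fixes $F$
pointwise, and $\codim F\le2m$.
\end{lemma}

\begin{proof}
Every point of $F$ maximizes $\mu^\xi$, so $F\subset M^\xi=M^T$. On $M^T$ the
map $\mu$ takes values in $\lie t$, and it is locally constant by Proposition
\ref{nitta}. So $T\subset L$, and $F$ is a union of components of $M^T$.

The connected group $L$ acts on $F$. The kernel of this action is normal and
contains a maximal torus, so it is all of $L$. Thus
$\mu^{-1}(\cO_\lambda)\cong G/L\times F$, and $F$ is connected by Proposition
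\ref{survive}(a). As $TF$ is $I_+$-stable, $F$ is orientable and of even
dimension.

We have $H_G(\mu^{-1}(\cO_\lambda))=H_L(F)=\Sym(\lie l^*)^L\otimes H(F)$. By
Proposition \ref{survive}(a), every class in $H(F)$ extends to an equivariant
class on $M\times\cO_\lambda$. Restricting the underlying ordinary class to
$M\times\{\lambda\}$, we see that $H(M)\to H(F)$ is surjective.

Choose closed invariant $1$-forms $a_1,\dots,a_\ell$ such that
$\eta_0=H\wedge a_1\wedge\dots\wedge a_\ell$ is not exact. For $\zeta\in\g$ the
function $a_i(\zeta_M)$ is constant, and it vanishes at a maximum of
$\mu^\zeta$. So each $a_i$ is equivariantly closed, and
\[
\eta=(H+\alpha)\wedge a_1\wedge\dots\wedge a_\ell
\]
is compatible. Its restriction to $H_L(F)$ is $1\otimes[\eta_0|_F]$. By
Proposition \ref{survive}(b), $\eta_0|_F$ is not exact. Hence
$\dim F\ge\ell+3$, which is the assertion for odd $\ell$.

If $\ell$ is even, then $\dim F\ge\ell+4$. Suppose that equality holds.
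Poincar\'e duality gives $a\in H^1(F)$ with $[\eta_0|_F]\,a\ne0$. Extending $a$
to $M$ contradicts the maximality of $\ell$. So $\dim F\ge\ell+6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(a)--(c)]
The stabilizer of $x$ is $L$. Let $N=(T_xF)^\perp$, a Hermitian vector space of
complex dimension at most $m$. The action is effective and isometric on a
connected manifold, so $L$ acts faithfully on $T_xM$. It acts trivially on
$T_xF$, so $L$ embeds in $U(N)$. Since $T\subset L$, this proves (a).

The space $N$ is the sum of the nontrivial weight spaces of $T$. It therefore
contains $T_x(G\cdot x)\cong\g/\lie l$. Write $N=\g/\lie l\oplus V$ as a real
representation of $L$. A real representation has an invariant complex structure
exactly when its irreducible summands of real type have even multiplicity. This
holds for $N$ and for $\g/\lie l$, hence for $V$. So $V$ has an invariant
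linear symplectic form $\omega$, with an equivariant quadratic moment map
$\Phi$.

The left side of (b) is largest for a principal isotropy group $K$. By the
slice theorem we may take $K=L_v$ for some $v\in V$. The space
$(\lie l\cdot v)^\omega=\ker d\Phi_v$ contains $\lie l_{\Phi(v)}\cdot v$. The
group $L_{\Phi(v)}$ contains $K$ and has the same rank as $G$. Therefore
\[
\dim V-\dim L/K\ \ge\ \dim L_{\Phi(v)}/K\ \ge\ \rank G-\rank K .
\]
Since $\dim G/L+\dim V=\dim_\R N\le2m$, this proves (b).

Finally, $\dim G=\dim G/L+\dim L\le2m+m^2$. Suppose that equality holds. Then
$N=\g/\lie l$ and $L=U(N)$. So the closed submanifold
$\mu^{-1}(\cO_\lambda)\cong G/L\times F$ has the same dimension as $M$, and is
all of $M$. The coadjoint orbit $G/L$ is compact and simply connected, and it
has an invariant K\"ahler metric. Its isotropy group is transitive on unit
tangent vectors, so its holomorphic sectional curvature is constant. Hence
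$G/L\cong\CP^m$. The group $G$ acts on it effectively by holomorphic
isometries, and comparing dimensions gives $G\cong PU(m+1)$.
\end{proof}

\section{Examples realizing the bounds}\label{s7}

A complex structure defines an $H$-twisted generalized complex structure for
every real closed $3$-form $H$ of type $(2,1)+(1,2)$ \cite{Gua}. Its Poisson
structure is zero.

\begin{example}\label{base}
For odd $\ell$, let $F_\ell$ be a complex torus of complex dimension
$(\ell+3)/2$, with coordinates $x_i+\sqrt{-1}\,y_i$, and let
$H=dx_1\wedge dy_1\wedge dx_2$. This twisting has length $\ell$.

For even $\ell$, let $F_\ell$ be the product of a smooth quintic threefold and
a complex torus of complex dimension $\ell/2$. The quintic has $b_1=0$ and
$h^{2,1}=101$. Let $H$ be the pullback from the quintic of a nonzero real
harmonic form of type $(2,1)+(1,2)$. This twisting also has length $\ell$.
\end{example}

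\begin{example}
Let $X$ be a compact, simply connected symplectic $2m$-manifold with an
effective Hamiltonian $G$-action. Then $M=X\times F_\ell$ is a topologically
twisted Hamiltonian $G$-manifold. Its twisting has length $\ell$, and the
integer defined in Theorem \ref{th1} equals $m$. For $X=\CP^m$ and
$G=PU(m+1)$, equality holds in (a), (b) and (c). This completes the proof of
Theorem \ref{th1}. For any toric $X$, equality holds in (a) and (b), so these
bounds are also sharp among torus actions.
\end{example}

\begin{example}
The correction by a Casimir in \S\ref{s4} cannot be omitted. Let the circle
rotate the first factor of $\CP^1\times F_\ell$, with moment map $\mu$. Let $h$
be a function on $F_\ell$ with a single maximum point. Then $h$ is a Casimir,
so $\mu+h$ is a Hamiltonian function for the same action. Its top level set is
one point, which carries no twisting. Thus Theorem \ref{th3} holds for the
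moment map singled out by Theorem \ref{th2}, but not for every Poisson moment
map.
\end{example}

\end{document}
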